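\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Zb}{\overline{\mathbf{Z}}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\That}{\widehat{T}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lt}{lt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]

\begin{document}

\title[Periodic solutions of higher order Painlev\'e systems]
{Zariski density of periodic solutions of higher order Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

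\begin{abstract}
We consider the Schlesinger system with four poles in any rank, and the
Fuji--Suzuki--Tsuda and Sasano systems of any order. For generic exponents
and for every non-elementary loop in the time variable, we prove that the
nondegenerate periodic solutions along the loop are Zariski dense in the
variety of monodromy data.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the moduli space of stable regular singular parabolic connections
on $\BP^1$ with four poles, of a fixed spectral type and with fixed exponents.
Inaba and Saito \cite{IS} proved that the isomonodromic deformation of $M$ has
the geometric Painlev\'e property. Its time variable is the cross ratio of the
poles. So every loop $\gamma$ in $\BP^1\setminus\{0,1,\infty\}$ defines an
analytic automorphism of $M$, the Poincar\'e return map of \cite{IIS}. The
periodic points of this map are the solutions which have finitely many branches
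along $\gamma$. For generic exponents, the Riemann--Hilbert correspondence
turns the return map into an algebraic automorphism
\[
 f\colon X(b)\longrightarrow X(b)
\]
of the affine variety of monodromy data with local eigenvalues $b$. The
Painlev\'e property says that these maps exist. The global behaviour of the
solutions depends on their dynamics, and the first question is how many
periodic solutions there are.

Iwasaki and Uehara \cite{IU1,IU2} answered this question for the sixth
Painlev\'e equation. They counted the periodic solutions along every
non-elementary loop, that is, every loop which is not freely homotopic to a
multiple of a small circle around $0$, $1$ or $\infty$, and they proved that
the return map is chaotic. Cantat \cite{Cantat} studied the same maps by the
methods developed for H\'enon maps. In these works $X(b)$ is a cubic surface,
and the proofs belong to the dynamics of surfaces.

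In higher dimension, Xie \cite{Xie}, extending a method of Hrushovski and
Fakhruddin \cite{Fakhruddin}, proved that the periodic points of a rational
map are Zariski dense if one of its dynamical degrees is larger than all the
others. He also showed that without this hypothesis the dynamical degrees do
not decide the question. To apply his theorem to a return map one has to
compare its intermediate dynamical degrees, and we know of no way to do so for
an arbitrary loop in higher rank.

We treat the following three series of spectral types.
\[
\begin{array}{clll}
 & \text{spectral type} & \dim M & \text{equation}\\[2pt]
 \text{(I)} & (1^r,\ 1^r,\ 1^r,\ 1^r) & 2(r-1)^2 & \text{general Schlesinger system}\\
 \text{(II)} & ((r-1)1,\ (r-1)1,\ 1^r,\ 1^r) & 2(r-1) & \text{Fuji--Suzuki--Tsuda system}\\
 \text{(III)} & ((2h-1)1,\ hh,\ hh,\ 1^{2h}) & 2h & \text{Sasano system}
\end{array}
\]
Here $r\geq 2$ and $h\geq 1$. The equations of types (II) and (III) were
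identified by Tsuda \cite{Tsuda} and by Fuji, Inoue, Shinomiya and Suzuki
\cite{FISS}. Each series begins with the sixth Painlev\'e equation. The second
members of (II) and (III) are the types $(21,21,111,111)$ and
$(31,22,22,1111)$ in Sakai's list \cite{Sakai} of four-dimensional equations.

Our main result (Theorem \ref{thm:main}) is the following.
\emph{For each of these spectral types, for generic exponents and for every
non-elementary loop, the nondegenerate periodic points of the return map are
Zariski dense in $X(b)$.} It follows that no iterate of the return map has a
nonconstant rational first integral or a nonzero invariant rational vector
field. It also follows that, for every hyperbolic bundle over the circle whose
fibre is a four-punctured sphere, the rank $r$ representations of the finite
cyclic covers restrict to a Zariski dense set of characters of the fibre
(Corollary \ref{cor}).

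The proof does not use dynamical degrees. We start from the Picard solutions
of the sixth Painlev\'e equation, on which the return map is a monomial map of
$(\C^*)^2$ (see \cite{CL}). We add a periodic solution of smaller rank as a
direct summand, and then move the exponents so that the sum becomes
irreducible. To first order, the new periodic solutions are the eigenlines of a
linear difference equation over the monomial map (\S3). The main point is that
the Galois group of this equation is as large as possible for every loop
(\S2). We prove this by following the leading terms of its invariants around
the circle of directions at infinity. In \S4 a reduction modulo $p$ shows that
enough eigenvalues are simple, and the theorem follows by induction on the rank.

The module used in \S2 is a Mellin transform, as in Gabber and Loeser
\cite{GL}, and its filtration imitates the topological Stokes filtration of a
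Fourier transform \cite{DHMS}. The idea of bounding a Galois group from below
by a formal monodromy comes from the theory of linear differential equations
(see Katz \cite{Katz}).

We do not treat arbitrary spectral types, more than four poles, or special
exponents, and we do not compute the entropy. These problems remain open here.

\section{Return maps and Picard solutions}

Let $S=\BP^1\setminus\{t_1,\ldots,t_4\}$. Let $(r^{(i)}_j)$ be a spectral type
of rank $r$ in which some $r^{(i)}_j$ is equal to $1$. Then
\[
 B=\Bigl\{\,b=(b^{(i)}_j)\ \Bigm|\ \prod_{i,j}(b^{(i)}_j)^{r^{(i)}_j}=1\Bigr\}
\]
is an algebraic torus. Suppose that $b^{(i)}_j\neq b^{(i)}_{j'}$ for
$j\neq j'$. Let $C_i(b)\subset GL_r(\C)$ be the semisimple conjugacy class with
eigenvalues $b^{(i)}_j$ of multiplicities $r^{(i)}_j$. Put
\[
 \mu\colon R(b)=\prod_{i=1}^4C_i(b)\longrightarrow SL_r(\C),\qquad
 \mu(M_1,\ldots,M_4)=M_1M_2M_3M_4,
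\]
and $X(b)=\mu^{-1}(1)/\!/PGL_r(\C)$.

\begin{Definition}\rm
A point of a variety defined over $\Qb$ is \emph{generic} if it lies in no
proper closed subvariety defined over $\Qb$. Exponents $\nu$ are generic if
$b=\exp(-2\pi\sqrt{-1}\,\nu)$ is a generic point of $B$.
\end{Definition}

Let $b$ be generic. A proper subrepresentation would give a new multiplicative
relation among the $b^{(i)}_j$, so all points of $X(b)$ are irreducible
representations. In this situation $X(b)$ is smooth, and it is connected when
it is not empty, by a theorem of Hausel, Letellier and Rodriguez-Villegas
\cite{HLV}. No two distinct exponents at one pole differ by an integer. Hence
the Riemann--Hilbert morphism $M\to X(b)$ of \cite[\S2]{IS} is bijective, and
so it is an analytic isomorphism.

Let $T=\R^2/\Z^2$ and let $P=\{P_1,\ldots,P_4\}$ be its set of $2$-torsion
points. Identify $S$ with $(T\setminus P)/\pm1$ and let
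$\pi\colon T\setminus P\to S$ be the quotient map. The group
$\pi_1(\BP^1\setminus\{0,1,\infty\})=\Gamma(2)/\pm1$ acts on $S$ through the
linear action of $\Gamma(2)$ on $T$, which fixes each $P_i$. Non-elementary
loops correspond to hyperbolic matrices.

\emph{From now on we fix a matrix $A\in\Gamma(2)$ with eigenvalues
$\lambda>1$ and $\lambda^{-1}$, and $f$ denotes pull-back by $A$.}
On $X(b)$ this is the return map. It is induced by a product of Hurwitz moves,
which is an automorphism of $R(b)$ preserving $\mu$ and commuting with
conjugation. An \emph{$A$-structure} on a local system $L$ is an isomorphism
$A^*L\cong L$.

\begin{Definition}\rm
A smooth point $x$ with $f^n(x)=x$ is a \emph{nondegenerate} periodic point if
no eigenvalue of the differential of $f^n$ at $x$ is a root of unity.
\end{Definition}

For a local system $L$ on $S$ or on $T\setminus P$, let $H(L)$ be the first
cohomology of its direct image $\iota_*L$ on the compact surface. Put
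$d(L)=\sum_i\rank(M_i-1)$, where the $M_i$ are the local monodromies of $L$.
If $L$ and $L^\vee$ have no nonzero sections, then
\begin{equation}\label{eq:dim}
 \dim H(L)=d(L)-2\rank L\ \text{ on }S,\qquad
 \dim H(L)=d(L)\ \text{ on }T\setminus P.
\end{equation}
The cup product identifies $H(L^\vee)$ with $H(L)^\vee$.

Let $\That\cong(\C^*)^2$ be the group of rank one local systems on $T$. On
$\That$ the map $f$ is monomial. Its torsion points are periodic, with
multipliers $\lambda^{\pm n}$. The local systems
\[
 V_\chi=\pi_*\chi\qquad(\chi\in\That,\ \chi^2\neq1)
\]
are irreducible of rank two, with eigenvalues $1,-1$ at each puncture. They
are the monodromies of the Picard solutions, in the form given by Hitchin. We
have $H(\End V_\chi)=H^1(T,\C)\oplus H^1(T,\chi^2)=H^1(T,\C)$. So
$\chi\mapsto V_\chi$ is an \'etale map onto an open subset of the corresponding
moduli space. For local systems $V$ and $z$ on $S$, with $z$ of rank one, the
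projection formula gives
\begin{equation}\label{eq:proj}
 H(\Hom(V,V_\chi\otimes z))=H(\chi\otimes\pi^*(V^\vee\otimes z)).
\end{equation}

\section{The Galois group along the Picard solutions}

Let $L_1,\ldots,L_k$ be local systems on $T\setminus P$ with $A$-structures
and semisimple local monodromies. Let $\theta_{j,1},\ldots,\theta_{j,m_j}$ be
the eigenvalues different from $1$ of the four local monodromies of $L_j$,
counted with multiplicity. Their product is $1$. We assume:
\begin{itemize}
\item[$(*)$] every $m_j$ is at least $2$, and the relations
$\prod_a\theta_{j,a}=1$ $(1\leq j\leq k)$ generate all multiplicative relations
among the $\theta_{j,a}$.
\end{itemize}
Outside a finite subset of $\That$, the spaces $H(\chi\otimes L_j)$ form a
vector bundle $E_j$ of rank $m_j$, on which $f$ acts. Let $\mathcal O$ be the
bundle whose fibre at $\chi$ consists of the tuples $(e_1,\ldots,e_k)$ of
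idempotents $e_j\in\End E_{j,\chi}$ of rank one.

\begin{Theorem}\label{thm:galois}
Assume $(*)$. A Zariski closed subset of $\mathcal O$ which is invariant under
$f$ and dominates $\That$ is equal to $\mathcal O$.
\end{Theorem}

Let $F_j$ be the pull-back of $\iota_*L_j$ to $\R^2$. Translations make
$H^1_c(\R^2,F_j)$ a module over the coordinate ring $\C[\Z^2]$ of $\That$. We
write $x^q$ for the translation by $q$. A triangulation of $T$ gives a finite
complex of free modules of finite rank which computes $H^*_c(\R^2,F_j)$, and
whose fibre at $\chi$ computes $H^*(T,\chi\otimes\iota_*L_j)$. So
$H^1_c(\R^2,F_j)$ is finitely generated and has the same generic fibre as $E_j$.

Take an even integer $l>0$, let $K$ be the fraction field of
$\C[\frac1l\Z^2]$, and put
\[
 N_j=H^1_c(\R^2,F_j)\otimes_{\C[\Z^2]}K.
\]
This space has dimension $m_j$, and $f$ acts on it semilinearly.

A \emph{direction} is a nonzero linear form $\xi$ on $\R^2$, taken up to a
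positive factor. It is \emph{irrational} if it is injective on $\mathbf Q^2$.
The four eigendirections of $A$ are irrational, and we fix one of them,
$\xi_+$. For irrational $\xi$, each $g\in K^*$ has a leading term $cx^q$, the
quotient of the terms of its numerator and denominator on which $\xi$ is
largest. The elements with $\xi(q)\leq0$, together with $0$, form a valuation
ring $K_\xi$ with residue field $\C$.

\begin{Lemma}\label{lem:lattice}
There is a local system $\Psi_j$ on the circle of directions whose monodromy
has eigenvalues $\theta_{j,1},\ldots,\theta_{j,m_j}$, and for each irrational
$\xi$ there is a $K_\xi$-lattice $\Lambda_\xi\subset N_j$ with reduction
$\Psi_j(\xi)$, such that:
\begin{itemize}
\item[(1)] these data are equivariant under $f$;
\item[(2)] for each irrational $\xi_0$, some basis of $N_j$ is a basis of
$\Lambda_\xi$ for all irrational $\xi$ near $\xi_0$, and it reduces to flat
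sections of $\Psi_j$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $F=F_j$, $N^0=H^1_c(\R^2,F)$ and $\tilde P=\frac12\Z^2$. For
$p\in\tilde P$ and a small open disc $D$ around $p$, put
\[
 \Psi_p(\xi)=H^1_c(D\cap\{\xi\geq\xi(p)\},F).
\]
A constant sheaf on this half disc has no cohomology with compact support.
So $\Psi_p(\xi)$ is the quotient of a nearby stalk of $F$ by $F_p$. These
spaces form a local system on the circle, whose monodromy is induced by the
local monodromy at $p$. Translations identify $\Psi_p$ with $\Psi_{p+q}$ for
$q\in\Z^2$. We put $\Psi_j=\bigoplus_{p\in\tilde P/\Z^2}\Psi_p$.

Let $U$ be a bounded open convex set. The support of a section of $F$ on
$\R^2\setminus U$ is open and closed, so it is not compact unless it is empty.
Hence $H^1_c(U,F)\to N^0$ is injective. The union of these subspaces is $N^0$,
and $H^1_c(U,F)=0$ if $U\cap\tilde P=\emptyset$. Otherwise let $p$ be the point
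of $U\cap\tilde P$ at which the irrational form $\xi$ is largest, and put
$U'=U\cap\{\xi<\xi(p)\}$. There is an exact sequence
\begin{equation}\label{eq:morse}
 0\to H^1_c(U',F)\to H^1_c(U,F)\to\Psi_p(\xi)\to H^2_c(U',F)\to H^2_c(U,F).
\end{equation}
Take $0\neq c\in H^1_c(U,F)$. If its image in $\Psi_p(\xi)$ is zero, replace
$U$ by $U'$. After finitely many steps we obtain a point $p=p_\xi(c)$ and a
nonzero leading coefficient in $\Psi_p(\xi)$. They do not depend on $U$, by the
naturality of \eqref{eq:morse}. For irrational $\xi$ near a given one, the same
final $U$ can be used. So $p_\xi(c)$ is locally constant and the leading
coefficient is flat.

Every nonzero element of $\Psi_p(\xi)$ is a leading coefficient. Indeed,
$H^2_c(U,F)$ is the space of coinvariants of a general stalk under
$\pi_1(U\setminus\tilde P)$. The stalk has finite dimension and $F$ is
periodic, so this space no longer depends on $U$ once $U$ contains a large
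disc. We can choose $U$ with the given highest point $p$ so that $U'$ contains
such a disc. Then the last map in \eqref{eq:morse} is injective.

Thus $N^0$ is filtered by $\xi(p_\xi(c))$, and the graded module
$\bigoplus_{p\in\tilde P}\Psi_p(\xi)$ is free of rank $m_j$ over $\C[\Z^2]$.
Choose $c_1,\ldots,c_{m_j}\in N^0$ whose leading terms form a basis of it. They
are linearly independent, so they form a basis of $N_j$. Let $\Lambda_\xi$ be
the lattice with basis $x^{-p_\xi(c_a)}c_a$. For $0\neq c\in N^0$, write
$gc=\sum g_ac_a$ with $g,g_a\in\C[\Z^2]$ and $g\neq0$, and compare leading
terms. We see that $x^{-p_\xi(c)}c$ lies in $\Lambda_\xi$ and reduces to the
leading coefficient of $c$. So $\Lambda_\xi$, and the identification of its
reduction with $\Psi_j(\xi)$, do not depend on the $c_a$. This gives (1), and
the basis just constructed gives (2).
\end{proof}

A \emph{tensor construction} is a space obtained from the $N_j$ by direct
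sums, duals, tensor products and exterior powers. It inherits lattices and a
local system, and we denote the monodromy of the latter by $\theta$. For a
$K$-subspace $W$, let $\overline W$ be the reduction of $W\cap\Lambda_{\xi_+}$.
It has the same dimension as $W$.

\begin{Lemma}\label{lem:flat}
In any tensor construction the following hold.
\begin{itemize}
\item[(1)] If $W$ is an $f$-stable subspace, then $\overline W$ is stable under
$\theta$, and $\det(\theta|_{\overline W})=1$.
\item[(2)] A vector fixed by $f$ lies in $\Lambda_{\xi_+}$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $s\neq0$ and irrational $\xi$, there is a unique $q=q_\xi(s)$ such that
$x^{-q}s$ lies in $\Lambda_\xi$ and has a nonzero reduction $\lt_\xi(s)$. Expand
$s$ in the basis of Lemma \ref{lem:lattice} (2). We see that $\lt_\xi(s)$
agrees with a flat section in a neighbourhood of each irrational direction.

(1) The tensor construction is spanned by a finitely generated module over
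$\C[\frac1l\Z^2]$ which $f$ maps onto itself. The same is then true of the line
$\bigwedge^{\dim W}W$. The ring is factorial, so the double dual of this module
of rank one is free. Let $s$ be a generator. Then $f(s)$ is a unit times $s$,
that is, $f(s)=cx^qs$.

Consider the open set of all directions, rational or not, near which
$\lt_\xi(s)$ agrees with a flat section. It is invariant under $A$, because
$f(s)=cx^qs$. It contains the four eigendirections. The orbit of any direction
converges to an eigendirection, so this set is the whole circle. Hence
$\lt_\xi(s)$ is the restriction of a global flat section, and
$\lt_{\xi_+}(s)$ is fixed by $\theta$. It is a Pl\"ucker vector of
$\overline W$, which proves (1).

(2) If $f(s)=s\neq0$, then $q_{\xi_+}(s)$ is fixed by $A$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
We may replace $A$ by a power and $l$ by a multiple. No divisor of $\That$ is
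periodic under $f$, since a Newton polygon which is preserved by a power of $A$
up to translation is a point. It follows that the field of invariants of any
iterate of $f$ on $K$ is $\C$. So the difference modules $N_1,\ldots,N_k$
generate a Tannakian category, equivalent to the category of representations
of an algebraic group $G\subset\prod_jGL_{m_j}(\C)$ (\cite{Deligne},
\cite[Chapter 1]{vdPS}).

We may assume that $G$ is connected. Indeed, $G/G^0$ corresponds to a finite
\'etale $K$-algebra with an automorphism extending $f$. Let $K'$ be a field
factor of it, preserved by some iterate. The branch divisor of $K'$ is
periodic, hence empty. So $K'$ is generated by roots of monomials, and a further
iterate acts on it by the monomial map. After enlarging $l$ and passing to this
iterate, the new group lies in $G^0$. This process stops after finitely many
steps.

By $(*)$, no proper nonempty subproduct of $\theta_{j,1},\ldots,\theta_{j,m_j}$
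is equal to $1$. So each $N_j$ is irreducible, by Lemma \ref{lem:flat} (1).
Hence $G$ is reductive, and its derived group acts irreducibly on each
$\C^{m_j}$. The Lie algebra of the derived group corresponds to an $f$-stable
Lie subalgebra $\fh\subset\bigoplus_j\mathfrak{sl}(N_j)$. By Burnside's theorem
the multiplication map
\[
 \bigoplus_{a=0}^{d}\fh^{\otimes a}\longrightarrow\End N_j
\]
is surjective for large $d$. Since $G$ is reductive, it has an $f$-equivariant
linear section. By Lemma \ref{lem:flat} (2) this section preserves the lattices
at $\xi_+$. So the map is still surjective after reduction, and the Lie algebra
$\overline\fh$ acts irreducibly on each $\Psi_j(\xi_+)$.

By $(*)$, the element $\theta$ generates a Zariski dense subgroup of a maximal
torus of $\prod_jSL(\Psi_j(\xi_+))$. By Lemma \ref{lem:flat} (1),
$\overline\fh$ is stable under this torus. So it is the sum of a space of
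diagonal matrices and of some root spaces. Fix $j$, and draw an arrow $a\to a'$
when the corresponding matrix unit of the $j$-th factor lies in $\overline\fh$.
Irreducibility means that any vertex can be reached from any other. Taking
brackets along a shortest path, we find all the root spaces in $\overline\fh$.
Hence $\dim\fh=\sum_j(m_j^2-1)$, and
\[
 G\supset\prod_jSL_{m_j}(\C).
\]

The generic fibre of the given closed subset is defined by a proper $f$-stable
ideal. This corresponds to a proper $G$-stable ideal of functions on the
variety of $k$-tuples of idempotents of rank one. Since $G$ acts transitively
on that variety, the ideal is zero.
\end{proof}

\section{Bifurcation from reducible monodromy}

Fix a spectral type as in \S1, and a point $b_0\in B$ whose entries at each
puncture are distinct. Let $k\geq0$. For $0\leq j\leq k$, let $X_j$ be an
irreducible $f$-invariant open subset of a moduli space of irreducible local
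systems on $S$ with fixed semisimple local conjugacy classes. We assume that
the $X_j$ are disjoint, and that for all $V_j\in X_j$:
\begin{itemize}
\item[(1)] $V_0\oplus\cdots\oplus V_k$ has local monodromies in the classes
$C_i(b_0)$;
\item[(2)] $H(\Hom(V_i,V_j))=0$ for distinct $i,j\geq1$;
\item[(3)] $E_j=H(\Hom(V_j,V_0))$ is nonzero for $j\geq1$.
\end{itemize}
Let $Y\to X_0\times\cdots\times X_k$ be the bundle of tuples of idempotents
$e_j\in\End E_j$ $(1\leq j\leq k)$ of rank one. It is smooth and irreducible,
and $f$ acts on it.

\begin{Definition}\rm
A \emph{framing} of a periodic local system is a pair $(\rho,g)$, where
$\rho\in GL_r(\C)^4$ represents it and $f^n(\rho)=g\rho g^{-1}$ for some
$n>0$. A framing \emph{specializes} to another one if the second lies in the
Zariski closure of the first over $\Qb$.
\end{Definition}

For each periodic point $y$ of $Y$, choose a period and a block diagonal
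framing $(\rho_y,g_y)$ of $V_0\oplus\cdots\oplus V_k$ with that period. We scale
the blocks of $g_y$ so that the induced automorphism of each $E_j$ is the
identity on the image of $e_j$.

\begin{Theorem}\label{thm:glue}
Let $\Sigma$ be a Zariski dense set of nondegenerate periodic points of $Y$,
and let $b\in B$ be generic. Then $X(b)$ is not empty. The nondegenerate
periodic points which have a framing specializing to some $(\rho_y,g_y)$,
$y\in\Sigma$, are Zariski dense in $X(b)$.
\end{Theorem}

\begin{proof}
We first realize $Y$ as a limit of the varieties $X(b)$. The multiplicities of
the eigenvalues of $V_j$ define a character $\delta_j$ of $B$ with
$\delta_j(b_0)=1$. It is nontrivial for $j\geq1$. Choose a smooth irreducible
algebraic curve $b(\varepsilon)$ mapping to $B$, with a local parameter
$\varepsilon$, such that $b(0)=b_0$, the curve passes through a generic point,
and
\[
 c_j=\frac{d}{d\varepsilon}\log\delta_j(b(\varepsilon))\Big|_{\varepsilon=0}\neq0
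 \qquad(1\leq j\leq k).
\]
All but countably many points of this curve are generic. Make a base change
$\varepsilon=\eta^2$, and let $\mathcal R$ be the smooth family with fibres
$R(b(\eta^2))$.

Let $Z\subset R(b_0)$ be the smooth locally closed subvariety of tuples
conjugate to some $V_0\oplus\cdots\oplus V_k$. Remove $\overline Z\setminus Z$
from $\mathcal R$ and blow up $Z$. Let $\mathcal R'$ be the open set on which
$\eta$ generates the ideal of the exceptional divisor. It is smooth over the
$\eta$-curve, and its fibre at $\eta=0$ is the normal bundle of $Z$ in
$R(b_0)$. Both $f$ and $PGL_r(\C)$ act on it. Let $\mathcal Y$ be the closure
in $\mathcal R'$ of $\{\eta\neq0,\ \mu=1\}$.

We compute $\mathcal Y$ near $\eta=0$. Put $\Phi=\log\mu$ near $Z$. For
$\rho\in Z$, let $p_0,\ldots,p_k$ be the projections onto its summands. We use
the following standard facts on deformations of representations
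(\cite{Goldman}, \cite{GHJW}). The image of $d\Phi_\rho$ is the space of
matrices orthogonal to $p_0,\ldots,p_k$ for the trace form. The kernel of
$d\Phi_\rho$, modulo the tangent space of the orbit, is $H(\End\rho)$. On this
kernel, the quadratic term of $\Phi$ modulo the image of $d\Phi_\rho$ is the cup
square. By (2),
\[
 \ker d\Phi_\rho/T_\rho Z=\bigoplus_{j=1}^k(E_j\oplus E_j^\vee).
\]
If $v=(v_j,v_j^\vee)_j$ lies in this space, the component of its cup square
along $p_j$ is a nonzero constant times $\langle v_j^\vee,v_j\rangle$. We absorb
the constant in the pairing.

Trivialize $R(b(\varepsilon))$ locally and holomorphically in $\varepsilon$, and
take local coordinates normal to $Z$. A point $(\rho,v,\eta)$ of $\mathcal R'$
then corresponds to the point $(\rho,\eta v)$ of $R(b(\eta^2))$, and
\[
 \Phi=\eta\,d\Phi_\rho(v)
 +\eta^2\Bigl(\tfrac12d^2\Phi_\rho(v,v)+\partial_\varepsilon\Phi\Bigr)+O(\eta^3).
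\]
A block diagonal deformation of $\rho$ shows that
$\Tr(p_j\partial_\varepsilon\Phi)=c_j$. Divide the component of $\Phi$ in the
image of $d\Phi_\rho$ by $\eta$, and divide $\Tr(p_j\Phi)$ by $\eta^2$ for
$j\geq1$. Since $\Tr\Phi=0$, the resulting holomorphic functions define
$\{\mu=1\}$ for $\eta\neq0$. At $\eta=0$ they define
\begin{equation}\label{eq:limit}
 d\Phi_\rho(v)=0,\qquad\langle v_j^\vee,v_j\rangle=-c_j\quad(1\leq j\leq k).
\end{equation}
These equations have independent differentials, because $c_j\neq0$. So
$\mathcal Y$ is smooth over the $\eta$-curve along its central fibre
$\mathcal Y_0$, which is given by \eqref{eq:limit}. The stabilizer $(\C^*)^k$
of $\rho$ scales $v_j$ and $v_j^\vee$ by inverse factors. Hence the formula
$e_j=-c_j^{-1}v_j\otimes v_j^\vee$ makes $\mathcal Y_0$ an $f$-equivariant
principal $PGL_r(\C)$-bundle over $Y$.

Take $y\in\Sigma$ with its chosen period $n$, and a point $w\in\mathcal Y_0$
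over $y$ and over $\rho_y$. Then $f^n(w)=g_y\cdot w$. Apply the implicit function
theorem on a slice through $w$ transversal to the orbits. Since $y$ is
nondegenerate, we obtain holomorphic arcs $w(\eta)\in\mathcal Y_\eta$ and
$g(\eta)\in GL_r(\C)$ with
\[
 f^n(w(\eta))=g(\eta)\cdot w(\eta),\qquad w(0)=w,\qquad g(0)=g_y.
\]
For all but countably many small $\eta\neq0$, the following three statements
hold. The point $b(\eta^2)$ is generic. The periodic point $w(\eta)$ is
nondegenerate. The Zariski closure of $(w(\eta),g(\eta))$ over $\Qb$ contains
the whole arc of framings, and hence its limit $(\rho_y,g_y)$. In particular
$X(b)$ is not empty for one generic $b$. The same holds for every generic $b$,
since the generic points are conjugate under $\mathrm{Aut}(\C/\Qb)$.

Let $\Pi(b)\subset X(b)$ be the set of periodic points in the statement. It is
invariant under $\mathrm{Aut}(\C/\Qb(b))$. Suppose that it is not dense. Then
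there is a conjugation invariant regular function $Q(b,\rho)$, defined over
$\Qb$, which vanishes on $\Pi(b)$ but not on all of $X(b)$. This then holds for
every generic $b$. Since $X(b)$ is irreducible, $Q$ does not vanish identically
on $\mathcal Y$ near $\mathcal Y_0$. Write $Q=\eta^aQ'$, where $Q'$ restricts to
a nonzero regular function on $\mathcal Y_0$. The function $Q'$ vanishes along
each arc $w(\eta)$, and so it vanishes over $\Sigma$. This contradicts the
density of $\Sigma$.
\end{proof}

\section{Density of periodic solutions}

We call an eigenvalue of an invertible matrix \emph{nonresonant} if it is
simple and its ratio to every other eigenvalue is not a root of unity. Its
spectral projection is then a nondegenerate fixed point in the variety of
idempotents of rank one. The next lemma supplies such eigenvalues. We write
$\Zb$ for the ring of algebraic integers.

\begin{Lemma}\label{lem:eigen}
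Let $U$ be a split algebraic torus and $\emptyset\neq P'\subset P$. Let
$L^{(1)},\ldots,L^{(d)}$ be local systems of free $\Zb[U]$-modules of finite rank
on $T\setminus P'$, with $A$-structures. Assume that at two torsion points
$u^0,u^1$ of $U$, each $L^{(a)}$ is a direct sum of torsion characters of $T$
with a unitary $A$-structure. Assume that the trivial character occurs in
$L=\bigoplus_aL^{(a)}$ exactly once at $u^0$, and does not occur at $u^1$.

Multiply the $A$-structure of each $L^{(a)}$ by a constant $c_a\in\Qb^*$, and
let $u\in U$ be generic. Then for all large primes $p$ and all
$\zeta\in\That$ of $p$-power order, with $f^n(\zeta)=\zeta$, the automorphism
$f^n$ of $H^1(T\setminus P',\zeta\otimes L_u)$ has a nonresonant eigenvalue.
\end{Lemma}

\begin{proof}
The group $\pi_1(T\setminus P')$ is free. So the cohomology of $\zeta\otimes L$
is computed by a complex $C^0\to C^1$ of free $\Zb[U]$-modules, where $C^0$ is a
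stalk and $C^1$ is the module of cocycles. The map $f^n$ acts on this complex
invertibly. Put
\[
 \Delta_{\zeta,n}(u,t)=\frac{\det(t-f^n\mid C^1)}{\det(t-f^n\mid C^0)}.
\]
At each $u$ this is equal to $\det(t-f^n\mid H^1)/\det(t-f^n\mid H^0)$. For
large $p$ we have $H^0=0$ at $u^1$, and hence at the generic point. So
$\Delta_{\zeta,n}$ is a monic polynomial in $t$, whose coefficients are regular
on $U$ and whose constant term is invertible.

Let first $\zeta=1$, $n=1$ and all $c_a=1$. For a character $\psi$ of $T$ there
is an exact sequence
\[
 0\longrightarrow H^1(T,\psi)\longrightarrow H^1(T\setminus P',\psi)
 \longrightarrow\bigoplus_{q\in P'}\psi_q,
\]
and $H^1(T,\psi)=0$ unless $\psi=1$. So at $u^1$ all roots of $\Delta_{1,1}$ have
absolute value $1$. At $u^0$ one simple root has absolute value $\lambda$, and
the others have absolute value at most $1$. Pass to a finite normal irreducible
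cover of $U$ on which all roots are regular functions. Let $\kappa$ be the root
which has absolute value $\lambda$ at some point over $u^0$. For every other root
$\kappa'$, the function $|\kappa/\kappa'|$ is larger than $1$ at that point and
is equal to $1$ over $u^1$. So $\kappa/\kappa'$ is not constant. This remains
true for arbitrary $c_a$, which only multiply the roots by constants.

Take a prime $\mathfrak p$ of $\Zb$ over $p$, and extend its Gauss valuation to
an algebraic closure of $\Qb(U)$. For large $p$ the $c_a$ are units. Moreover
the minimal polynomial of each $\kappa/\kappa'$ stays irreducible modulo
$\mathfrak p$ and keeps a nonconstant coefficient. So the reduction of
$\kappa/\kappa'$ is transcendental over $\mathbf F_p$. Since
$\zeta\equiv1$ modulo $\mathfrak p$, we have
\[
 \Delta_{\zeta,n}\equiv\Delta_{1,n}\pmod{\mathfrak p}.
\]
The roots of $\Delta_{1,n}$ are the $n$-th powers of those of $\Delta_{1,1}$. So
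$\Delta_{\zeta,n}$ has a root congruent to $\kappa^n$, and its ratios to the
other roots have transcendental reductions. This root is nonresonant.
\end{proof}

\begin{Theorem}\label{thm:main}
Take a spectral type in one of the series {\rm(I)}, {\rm(II)}, {\rm(III)}, a
generic point $b\in B$, and a non-elementary loop in
$\BP^1\setminus\{0,1,\infty\}$. Then the nondegenerate periodic points of the
return map $f$ are Zariski dense in $X(b)$.
\end{Theorem}

\begin{proof}
We write a rank one local system on $S$ as the list of its four local
monodromies. If two of them are $1$ and two are $-1$, its pull-back by $\pi$ is a
character of $T$ of order two.

\emph{Type} (I). We prove by induction on $r\geq1$ that the good points are
Zariski dense. Here a point is \emph{good} if it is a nondegenerate periodic
point with a framing which specializes to a pair $(\rho^0,g^0)$ defined over
$\Qb$, such that $\pi^*\rho^0$ is a direct sum of distinct characters of $T$ of
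odd order.

For $r=1$, the variety $X(b)$ is a point, and it specializes to the trivial
character. For $r=2$, apply Theorem \ref{thm:glue} with $k=0$ to the set of
$V_\chi$ with $\chi\neq1$ of odd order.

Let $r\geq3$. Take a generic $b'$ of type (I) and rank $r-2$, and put
$X_1=X(b')$. It has countably many good points, and we fix a framing as above
for each. Let $U\cong(\C^*)^3$ be the torus of rank one local systems on $S$.
Take $z\in U$ generic over the field generated by $b'$ and these framings, and
put $X_0=\{V_\chi\otimes z\mid\chi^2\neq1\}$. The assumptions of \S3 hold with
$k=1$, for the type (I) of rank $r$.

Fix a good point $V'\in X_1$, with its framing $(\rho',g')$ and the
specialization $(\rho^0,g^0)$. Write $\pi^*\rho^0=\bigoplus_a\psi_a$. In this
paragraph and the next, we replace $A$ by a power for which the framing defines
an $A$-structure and which fixes all $\psi_a$. By \eqref{eq:proj}, the fibre of
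$E_1$ at $(V_\chi\otimes z,V')$ is $H(\chi\otimes L)$, where
$L=\pi^*(V'^\vee\otimes z)$. The local eigenvalues of $L$ are the $4(r-2)$
numbers $(z_i/b'^{(i)}_j)^2$. They satisfy $(*)$, because $b'$ and $z$ are
generic. None of them is $1$, so
$H(\chi\otimes L)=H^1(T\setminus P,\chi\otimes L)$.

Apply Lemma \ref{lem:eigen} to
\[
 L^{(a)}_z=\psi_1\psi_a^{-1}\otimes\pi^*z,\qquad
 u^0=(1,1,1,1),\qquad u^1=(1,1,-1,-1).
\]
Its assumptions hold since the $\psi_a$ are distinct and of odd order. As they
are distinct, the $A$-structure defined by $g^0$ is diagonal, and it gives the
constants $c_a$. Take a large odd prime $p$, and let $\chi=\psi_1\zeta$, where
$\zeta\neq1$ has $p$-power order. The characteristic polynomial of the return
map of $H(\chi\otimes L)$ is computed by the complex used in that lemma. Its
coefficients are regular functions of $(\rho',g',z)$. At $(\rho^0,g^0,z)$ it has
a nonresonant root, so it has one before the specialization too. Let
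$\Sigma(V')$ be the set of points $(V_\chi\otimes z,V',e)$ of $Y$, where $\chi$
is as above and $e$ is the spectral projection of a nonresonant eigenvalue. This
set is invariant under $f$, and these $\chi$ are Zariski dense in $\That$. By
Theorem \ref{thm:galois}, $\Sigma(V')$ is Zariski dense in the fibre of
$Y\to X_1$ over $V'$.

The good points $V'$ are dense by induction, so
$\Sigma=\bigcup_{V'}\Sigma(V')$ is dense in $Y$. At a point of $\Sigma$ the
differential of the return map is block triangular. Its eigenvalues are the
multipliers of $\chi$, those of $V'$, and the ratios between the nonresonant
eigenvalue and the others. So the point is nondegenerate, and Theorem
\ref{thm:glue} applies.

It remains to see that the periodic points which it gives are good. We can take
\[
 \rho_y=(V_\chi\otimes z)\oplus\rho',\qquad
 g_y=g_0(z)\oplus\kappa^{\pm1}(g')^m.
\]
Here $m>0$, the matrix $g_0(z)$ is invertible over $\Qb[U]$, and $\kappa$ is the
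chosen eigenvalue. The latter is a root of a monic polynomial in which the
coefficients, and the inverse of the constant term, are regular functions of
$(\rho',g',z)$. So the specialization of $(\rho',g',z)$ to $(\rho^0,g^0,1)$
extends to $\kappa$, with a value in $\Qb^*$. It takes $\rho_y$ to
$V_\chi\oplus\rho^0$. The pull-back of this local system is
$\chi\oplus\chi^{-1}\oplus\bigoplus_a\psi_a$, and these characters are distinct
and of odd order. This completes the induction.

\emph{Types} (II) \emph{and} (III). The case of rank two has been treated. Put
$k=r-2$ for (II) and $k=h-1$ for (III). For $u\in U=\C^*$, define a local system
$W_u$ on $S$ as follows. For (II), let $W_u=(1,1,u,u^{-1})$. For (III), let $W_u$
have the monodromy
\[
 M_1=1,\qquad
 M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 M_3=\begin{pmatrix}0&u\\u^{-1}&0\end{pmatrix},\qquad
 M_4=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
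\]
Take algebraically independent $u_1,\ldots,u_k$. Put
$X_0=\{V_\chi\mid\chi^2\neq1\}$ and $X_j=\{W_{u_j}\}$. The sum
$V_\chi\oplus\bigoplus_jW_{u_j}$ has the required spectral type. The
$W_{u_j}$ are irreducible and rigid. By \eqref{eq:dim} we have
$H(\Hom(W_{u_i},W_{u_j}))=0$ for $i\neq j$, and $\dim E_j=2$. So the assumptions
of \S3 hold.

The local system $W_u$ extends over $t_1$, and $A$ is isotopic to the identity
on the sphere with the other three punctures. So $L_u=\pi^*W_u^\vee$ has an
$A$-structure over $\Z[u^{\pm1}]$, given by parallel transport, and it is unitary
for $u=\pm1$. The singular set of $L_u$ is $P'=\{P_3,P_4\}$ for (II), and
$P'=\{P_4\}$ for (III). In both cases the local eigenvalues there are $u^2$ and
$u^{-2}$. Hence $L_{u_1},\ldots,L_{u_k}$ satisfy $(*)$, and the fibre of $E_j$ at
$\chi$ is $H^1(T\setminus P',\chi\otimes L_{u_j})$.

For (II) we have $W_1=(1,1,1,1)$ and $W_{-1}=(1,1,-1,-1)$. For (III) we have
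\[
 W_1=(1,1,1,1)\oplus(1,-1,-1,1),\qquad
 W_{-1}=(1,1,-1,-1)\oplus(1,-1,1,-1).
\]
So Lemma \ref{lem:eigen} applies to $L_u$, with $u^0=1$ and $u^1=-1$. For a large
prime $p$ and each $\chi\neq1$ of $p$-power order, the return map of every
$E_{j,\chi}$ has a nonresonant eigenvalue. The corresponding tuples of spectral
projections form an $f$-invariant set of nondegenerate periodic points of $Y$.
It is Zariski dense by Theorem \ref{thm:galois}, and Theorem \ref{thm:glue}
finishes the proof.
\end{proof}

\begin{Corollary}\label{cor}
\begin{itemize}
\item[(1)] In the situation of Theorem \ref{thm:main}, a rational function on
$X(b)$ which is invariant under an iterate of $f$ is constant. A rational vector
field or $1$-form with this property is zero.
\item[(2)] Let $\varphi$ be a pseudo-Anosov homeomorphism of $S$ and let
$r\geq1$. The characters which extend to the fundamental group of the mapping
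torus of some $\varphi^n$, $n\geq1$, are Zariski dense in
$\Hom(\pi_1(S),GL_r(\C))/\!/GL_r(\C)$.
\end{itemize}
\end{Corollary}

\begin{proof}
(1) An invariant vector field or $1$-form vanishes at every nondegenerate
periodic point at which it is regular. For a function, apply this to its
differential.

(2) A power of $\varphi$ is isotopic to a hyperbolic element of $\Gamma(2)$, and
a framing of a periodic point is an extension to a mapping torus. The character
variety is irreducible, since $\pi_1(S)$ is free. The varieties $X(b)$ of type
(I), with $b$ generic, are the nonempty generic fibres of its map to the local
characteristic polynomials. So their union is dense.
\end{proof}

\begin{Remark}\rm
The density in Theorem \ref{thm:main} refers to the algebraic structure of
$X(b)$. The Riemann--Hilbert morphism is transcendental, and we make no claim
about the Zariski topology of the moduli space of connections.
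\end{Remark}

\end{document}
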